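\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}
\newcommand{\cC}{\mathcal C}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sym}{Sym}

\title{Calabi--Yau subvarieties of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
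We determine which compact K\"ahler spaces with klt singularities and vanishing first Chern class occur as subvarieties of compact K\"ahler manifolds. They are exactly those that have a finite \'etale cover which is the product of a manifold and a projective variety. In particular, such a subvariety is projective as soon as it has an isolated singular point. We also obtain a K\"ahler surface with a single node that admits no non-constant map to any compact K\"ahler manifold, and a K\"ahler threefold none of whose minimal models can be embedded in one.

In addition, we show that the Green--Voisin condition, which makes projective fibres dense in a family, can prevent the very general fibre from being embeddable. This gives non-embeddable surfaces of Kodaira dimension one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A projective variety lies in a projective manifold by definition, however singular it may be. A singular K\"ahler space, on the other hand, is defined by means of local embeddings and local potentials, and no global ambient space is given. Subvarieties of compact K\"ahler manifolds are the first examples of such spaces. Quotients and the contractions of the Minimal Model Program produce many others. One would like to know how the two sources of examples compare.

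\begin{ques}[Embedding problem]\label{q:emb}
Which compact K\"ahler spaces are isomorphic to a closed subspace of a compact K\"ahler manifold?
\end{ques}

We call such spaces \emph{embeddable}. A smooth ambient space is useful in practice. For instance, Collins and Tosatti~\cite{CT16} extended the Demailly--P\u aun description of the K\"ahler cone to singular varieties under the assumption that they lie in a K\"ahler manifold.

For varieties of general type or Fano varieties with klt singularities there is nothing to ask, since they are projective. Among the three classes from which the Minimal Model Program assembles all K\"ahler spaces, this leaves the following one.

\begin{dfn}[Calabi--Yau space]\label{d:cy}
In this paper, a \emph{Calabi--Yau space} is a normal compact K\"ahler space $X$ with klt singularities such that $c_1(X)=0$ in $H^2(X,\mathbb R)$.
\end{dfn}

\subsection{Main results}

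We answer Question~\ref{q:emb} for Calabi--Yau spaces of any dimension.

\begin{thm}\label{t:main}
For a Calabi--Yau space $X$, the following are equivalent.
\begin{enumerate}
\item\label{i:emb} $X$ is embeddable.
\item\label{i:map} There is a holomorphic map from $X$ to a compact manifold of Fujiki class $\cC$ that is generically finite onto its image.
\item\label{i:prod} There is a finite \'etale cover $Y\times P\to X$, where $Y$ is a compact K\"ahler manifold and $P$ is a projective variety.
\end{enumerate}
\end{thm}

Either factor in~(\ref{i:prod}) may be a point. The theorem says that on an embedded Calabi--Yau space, the singularities and the failure of projectivity belong to different factors.

\begin{rem}[Quasi-\'etale covers]
The cover in~(\ref{i:prod}) has to be \'etale also over the singular locus. If $T$ is a non-projective torus, then $T/{\pm1}$ has a smooth quasi-\'etale cover, but it is not embeddable by Corollary~\ref{c:sing} below.
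\end{rem}

\begin{rem}[Deformations]
Every Calabi--Yau space has arbitrarily small locally trivial deformations that are projective~\cite[Thm.~B]{BGL22}. So the obstruction we find cannot be read off from the analytic type of the singularities or from the topology of $X$.
\end{rem}

\subsection{Corollaries: projectivity of singular subvarieties}

Subvarieties of a compact K\"ahler manifold are usually not algebraic. If their first Chern class vanishes, a singular point can force them to be.

\begin{cor}[Small singular loci]\label{c:sing}
Let $X$ be an embeddable Calabi--Yau space. If some irreducible component of its singular locus has dimension at most one, then $X$ is projective. In particular, a Calabi--Yau space of dimension at most three is embeddable if and only if it is smooth or projective.
\end{cor}

Both bounds are sharp, as one sees from the product of a non-projective K3 surface and a nodal quartic surface. In the symplectic case, the size of the singular locus plays no role.

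\begin{cor}[Symplectic varieties]\label{c:symp}
Let $X$ be a singular Calabi--Yau space such that $H^0(X_\sm,\Omega^2)$ is spanned by a symplectic form. Then every holomorphic map from $X$ to a compact manifold of class $\cC$ has Moishezon image. In particular, $X$ is embeddable if and only if it is projective.
\end{cor}

\subsection{Corollaries: surfaces and minimal models}

Compact curves are projective. The next example therefore has the smallest possible dimension, and it has the mildest possible singularity.

\begin{cor}[A nodal surface]\label{c:node}
There is a compact K\"ahler surface, smooth apart from one ordinary double point, from which every holomorphic map to a compact K\"ahler manifold is constant.
\end{cor}

One cannot avoid non-embeddable spaces by making good choices in the Minimal Model Program.

\begin{cor}[Minimal models]\label{c:mmp}
There is a smooth compact K\"ahler threefold of Kodaira dimension zero none of whose minimal models is embeddable.
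\end{cor}

\subsection{Further results}

A holomorphic form on the smooth locus of a normal space is called \emph{extendable} if, near every point of the space, it is the restriction of a holomorphic form under a local embedding into some $\C^N$. Theorem~\ref{t:main} rests on the following structure theorem, in which no embedding is assumed.

\begin{thm}[Splitting off the smooth part]\label{t:split}
Every Calabi--Yau space has a finite \'etale cover of the form $Y\times P$, where $Y$ is a compact K\"ahler manifold and $P$ is a Calabi--Yau space on which every extendable $2$-form is zero.
\end{thm}

Our second result concerns families and does not require $c_1=0$. Let $\mathfrak Y\to B$ be a proper submersion with K\"ahler fibres. For $b\in B$ and $\kappa\in H^{1,1}(Y_b)$, the Kodaira--Spencer map followed by contraction with $\kappa$ gives
\[
\alpha_\kappa\colon T_bB\longrightarrow H^1(Y_b,\sT_{Y_b})\longrightarrow H^2(Y_b,\O_{Y_b}).
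\]
By the criterion of Green and Voisin~\cite[Prop.~5.20]{Voi03}, projective fibres are dense near $b$ if $\alpha_\kappa$ is onto for a K\"ahler class $\kappa$. The same map restricts the holomorphic maps out of a very general fibre.

\begin{thm}[Maps from a very general fibre]\label{t:generic}
Assume that $B$ is a ball. For all $b$ outside a countable union of proper real analytic subsets of $B$, the following holds. Let $h\colon Y_b\to M$ be a holomorphic map to a compact K\"ahler manifold, and suppose that $\alpha_{h^*\kappa}$ is surjective for some $\kappa\in H^{1,1}(M)$. Then every holomorphic $2$-form on $Y_b$ is pulled back from $M$.
\end{thm}

\begin{cor}[Elliptic surfaces]\label{c:ell}
Let $W\to\P^1$ be a Weierstrass surface of Kodaira dimension one. Assume that $W$ is singular and has only rational double points. Then $W$ has arbitrarily small locally trivial deformations that are K\"ahler but not embeddable.
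\end{cor}

\begin{rem}[What remains open]
In positive Kodaira dimension we obtain examples but no classification, so Question~\ref{q:emb} remains open there. Our arguments use the Hodge decomposition of the ambient manifold, and they do not address non-compact ambient manifolds or those outside the class $\cC$.
\end{rem}

\subsection{Outline of proof of Theorem~\ref{t:main}}

The main implication is (\ref{i:map})$\Rightarrow$(\ref{i:prod}). Its proof has three parts.

\subsubsection*{Step 1: Separating the factors}
Using the decomposition theorem, we write $X$ as a finite quotient of a product. Some factors are smooth and unaffected by the stabilizers of points. After an \'etale cover they split off and form $Y$. The remaining factors give rise to $P$.

\subsubsection*{Step 2: Extendable forms on $P$}
An extendable symplectic form yields vector fields pointing in all directions, so it cannot exist on a singular factor. On the other factors of $P$, an extendable form has to degenerate at the fixed points of the group. Since its rank there is constant, it vanishes.

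\subsubsection*{Step 3: Projectivity of $P$}
Forms pulled back from a manifold are extendable. So all holomorphic $2$-forms of the ambient manifold vanish on $P$, and a rational approximation of an ambient K\"ahler class produces a big line bundle.

\subsection{Earlier work}

Results of this kind are known for special ambient manifolds. Ueno proved that a subvariety of Kodaira dimension zero in a complex torus is a translated subtorus~\cite[\S10]{Uen75}. Verbitsky proved that trianalytic subvarieties of hyperk\"ahler manifolds have smooth normalization~\cite{Ver99}. The closest statement to Corollary~\ref{c:sing} is due to Graf~\cite{Gra18}: a K\"ahler threefold with trivial canonical sheaf and isolated canonical singularities is smooth or projective. That theorem needs no embedding, but it fails for surfaces and for threefolds whose canonical sheaf is only torsion; see Section~\ref{s:examples}. We do not know of an earlier classification of embeddable Calabi--Yau spaces, nor of a place where Question~\ref{q:emb} was first posed.

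The one deep ingredient of our proof is the decomposition theorem of Bakker, Guenancia and Lehn~\cite{BGL22}. The use of vector fields to detect smooth directions goes back to a lemma of Zariski, see~\cite{Lip65}. Flows of vector fields were used to split singular Calabi--Yau threefolds in~\cite{Gra18}, where the Green--Voisin criterion is also applied to singular spaces. Step~3 adapts Kodaira's proof that K\"ahler manifolds with $h^{2,0}=0$ are projective.

\section{Notation and standard facts}

\subsection{Complex spaces}

Complex spaces are reduced and, unless stated otherwise, connected. We write $X_\sm$ and $X_\sg$ for the smooth and singular loci. A compact manifold is of \emph{class $\cC$} if it is bimeromorphic to a compact K\"ahler manifold. In that case it is the target of a modification from a compact K\"ahler manifold.

An irreducible compact space is \emph{Moishezon} if its algebraic dimension equals its dimension. This property passes to holomorphic images and to generically finite covers. Klt singularities are rational. We will use the following results.

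\begin{thm}[{Namikawa~\cite[Thm.~1.6]{Nam02}}]\label{t:nam}
A Moishezon K\"ahler space with rational singularities is projective.
\end{thm}

\begin{thm}[Varouchas~\cite{Var89}]\label{t:var}
The quotient of a compact K\"ahler manifold by a finite group is a K\"ahler space.
\end{thm}

\begin{thm}[Fujiki~\cite{Fuj83}]\label{t:fuj}
A normal compact surface with rational singularities is K\"ahler if it has a K\"ahler resolution.
\end{thm}

\subsection{Differential forms}

A \emph{reflexive form} on a normal space $X$ is a holomorphic form on $X_\sm$. If $X$ is compact, these forms make up a finite-dimensional algebra. Hence the algebra of reflexive forms on a product of normal compact spaces is the graded tensor product of the algebras of the factors.

The following are immediate from the definition. Wedge products of extendable forms are extendable. The pullback of a holomorphic form under a map from $X$ to a manifold is extendable. If $X'\to X$ is a map of normal spaces whose image is not contained in $X_\sg$, then extendable forms on $X$ pull back to extendable forms on $X'$.

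\subsection{The decomposition theorem}

A finite surjective map of normal spaces is \emph{quasi-\'etale} if it is \'etale in codimension one. By purity of the branch locus and the Grauert--Remmert extension theorem, pointed quasi-\'etale covers of $X$ correspond to subgroups of finite index in $\pi_1(X_\sm)$.

\begin{dfn}[Irreducible factors]
An \emph{irreducible factor} is a Calabi--Yau space $F$ of one of the following two types.
\begin{enumerate}
\item $\dim F\ge2$, and on every quasi-\'etale cover of $F$ the algebra of reflexive forms is generated by a symplectic form.
\item $\dim F\ge3$, and on every quasi-\'etale cover of $F$ this algebra is generated by a form of top degree without zeros.
\end{enumerate}
Factors of the first type are called \emph{symplectic}.
\end{dfn}

A quasi-\'etale cover of an irreducible factor is an irreducible factor of the same type, and pullback identifies the two algebras of reflexive forms. The analogous statement holds for complex tori.

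\begin{thm}[{\cite[Thm.~A]{BGL22}}]\label{t:bgl}
Every Calabi--Yau space has a quasi-\'etale cover that is the product of a complex torus and finitely many irreducible factors.
\end{thm}

\section{Extendable forms}

This section contains two criteria. The existence of certain extendable forms implies smoothness, while their absence implies algebraicity.

\begin{lem}[Smoothness criterion]\label{l:smooth}
Let $X$ be a normal space of dimension $n$, not necessarily compact. If $X$ carries an extendable $n$-form $\omega$ without zeros on $X_\sm$, then $X$ is smooth.
\end{lem}

\begin{proof}
For local holomorphic functions $f_1,\dots,f_n$ on $X$, define $J(f_1,\dots,f_n)$ by
\[
df_1\wedge\dots\wedge df_n=J(f_1,\dots,f_n)\,\omega .
\]
This function is holomorphic on the smooth locus, so it extends across $X_\sg$ by normality.

Fix $x\in X$ and a local embedding with coordinates $z_1,\dots,z_N$. By assumption, $\omega=\sum_{|K|=n}a_K\,dz_K$ near $x$, with holomorphic $a_K$. Thus $\sum_K a_KJ(z_K)=1$. After renumbering the coordinates, we may assume that $J(z_1,\dots,z_n)$ does not vanish at $x$. The formula
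\[
\delta_i(f)=\frac{J(z_1,\dots,z_{i-1},f,z_{i+1},\dots,z_n)}{J(z_1,\dots,z_n)}
\]
then defines holomorphic vector fields $\delta_1,\dots,\delta_n$ on $X$ near $x$, and the matrix $(\delta_i(z_j))_{1\le i,j\le n}$ is the identity.

Each $\delta_i$ has a local holomorphic flow $\phi_i^s$ on $X$, by~\cite[Satz~3]{Kau65}. Consider the germ
\[
\Phi\colon(\C^n,0)\to(X,x),\qquad \Phi(s_1,\dots,s_n)=\phi_1^{s_1}\circ\dots\circ\phi_n^{s_n}(x).
\]
The differential of $(z_1,\dots,z_n)\circ\Phi$ at $0$ is the identity. Hence the image of $\Phi$ is not contained in an analytic set of dimension less than $n$. But the flows are local automorphisms, so they preserve $X_\sg$. It follows that $x\notin X_\sg$.
\end{proof}

\begin{prp}[Algebraicity criterion]\label{p:moi}
Let $h\colon X\to M$ be a holomorphic map from a normal compact space to a compact manifold of class $\cC$. If every extendable $2$-form on $X$ is zero, then $h(X)$ is Moishezon.
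\end{prp}

\begin{proof}
Put $V=h(X)$. For $\sigma\in H^0(M,\Omega_M^2)$, the form $h^*\sigma$ is extendable, hence zero. As $X\to V$ is generically a submersion, $\sigma$ restricts to zero on $V_\sm$.

Choose a modification $M'\to M$ with $M'$ a compact K\"ahler manifold. Let $V'$ be an irreducible component of the preimage of $V$ that maps onto $V$, and let $U\to V'$ be a projective resolution. Then $U$ is a compact K\"ahler manifold. Denote the induced map by $j\colon U\to M'$. Every holomorphic $2$-form on $M'$ comes from $M$, so $j^*$ vanishes on $H^{2,0}(M')$. By conjugation, it also vanishes on $H^{0,2}(M')$.

Pick $c\in H^2(M',\Q)$ so close to a K\"ahler class that its $(1,1)$-part $c^{1,1}$ is K\"ahler. Then $j^*c=j^*c^{1,1}$ is rational and of type $(1,1)$. It is represented by a semipositive form that is strictly positive on a dense open set. By the Lefschetz theorem on $(1,1)$-classes, a positive multiple of it is the class of a line bundle. This line bundle is big by the holomorphic Morse inequalities~\cite{Dem85}. So $U$ is Moishezon, and so is its image $V$.
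\end{proof}

\section{Galois covers that are products}

We need a version of Theorem~\ref{t:bgl} in which the cover is Galois. We include the proof, since the Galois closure of a product need not be a product.

\begin{prp}\label{p:galois}
Every Calabi--Yau space $X$ has a Galois quasi-\'etale cover
\[
\wt X=T\times F_1\times\dots\times F_r\longrightarrow X=\wt X/G,
\]
where $T$ is a complex torus and the $F_i$ are irreducible factors. Each $g\in G$ is the product of an automorphism of $T$ and isomorphisms $F_i\to F_{g(i)}$, for some permutation $i\mapsto g(i)$.
\end{prp}

\subsection{Proof of Proposition~\ref{p:galois}}

\subsubsection*{Step 0: Setup of notation}

Let $X_0=F_0^0\times\dots\times F_r^0\to X$ be a cover as in Theorem~\ref{t:bgl}, where $F_0^0$ is the torus. For any quasi-\'etale cover $X'\to X$, write $X'^\circ$ for the preimage of $X_\sm$. Its complement in $X'_\sm$ has codimension at least two. Therefore $X_0$ corresponds to the subgroup
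\[
\prod_{i=0}^r\Pi_i\subset\Pi:=\pi_1(X_\sm),\qquad \Pi_i=\pi_1\big((F_i^0)_\sm\big).
\]
Let $N$ be the intersection of the conjugates of this subgroup in $\Pi$, and set $N'=\prod_i(N\cap\Pi_i)$. Both $N$ and $N'$ have finite index in $\Pi$. They define covers
\[
\wt X\longrightarrow X_1\longrightarrow X_0\longrightarrow X,
\]
with $X_1$ corresponding to $N$ and $\wt X$ to $N'$. The cover $X_1\to X$ is Galois. The space $\wt X$ is a product of quasi-\'etale covers of the $F_i^0$, so it has the required shape. We will show that it is Galois over $X$.

\subsubsection*{Step 1: The foliations are canonical}

Pullback identifies the reflexive forms on $X_0$ with those on $\wt X$, and hence with those on the intermediate cover $X_1$. The product structure of $X_0$ induces a splitting $\sV_0\oplus\dots\oplus\sV_r$ of the tangent bundle of $X_1^\circ$ into foliations.

\begin{clm}\label{cl:perm}
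The Galois group of $X_1\to X$ preserves $\sV_0$ and permutes $\sV_1,\dots,\sV_r$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{cl:perm}]
Let $V=\bigoplus V_i$ be the tangent space at a point of $X_1^\circ$. Let $H\subset\mathrm{GL}(V)$ be the subgroup that fixes the values at this point of all reflexive forms on $X_1$.

The common kernel of the $1$-forms is $\bigoplus_{j\ne0}V_j$. For $i\ge1$, the generator coming from $F_i^0$ has kernel $\bigoplus_{j\ne i}V_j$. Intersecting these kernels, we see that $H$ preserves every $V_i$. Consequently
\[
H=\{1\}\times H_1\times\dots\times H_r,
\]
where $H_i$ is $\mathrm{Sp}(V_i)$ or $\mathrm{SL}(V_i)$, according to the type of the factor. Thus $V_0=V^H$, and $V_1,\dots,V_r$ are exactly the non-trivial irreducible $H$-submodules of $V$. This description is invariant under automorphisms of $X_1$, and the claim follows.
\end{proof}

\subsubsection*{Step 2: Normality of $N'$}

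The subgroup $N'$ is normal in $\prod\Pi_i$, hence in $N=\pi_1(X_1^\circ)$. We claim that it is the normal subgroup of $N$ generated by the loops that lie in a leaf of some $\sV_i$.

A loop in a leaf of $\sV_i$ projects to a loop in $X_0$ along which only the $i$-th coordinate moves. So its conjugacy class lies in $N\cap\Pi_i$. Conversely, consider the copy of $(F_i^0)_\sm$ through the base point of $X_0^\circ$. It meets $X_0^\circ$ in the complement of a proper analytic subset. Every element of $N\cap\Pi_i$ is therefore represented by a loop in this intersection. Since the element lies in $N$, the loop lifts to a loop in $X_1^\circ$, and the lift lies in a leaf of $\sV_i$.

Together with Claim~\ref{cl:perm}, this description shows that $N'$ is normal in $\Pi$. Hence $\wt X\to X$ is Galois, with group $G=\Pi/N'$. Each $g\in G$ permutes the pullbacks of the $\sV_i$ to $\wt X^\circ$ and preserves that of $\sV_0$. So each component of the map $g$ depends on only one factor of $\wt X$, which gives the last assertion. \qed

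\section{Splitting off the smooth part}

In this section we prove Theorem~\ref{t:split}. We write $X=\wt X/G$ as in Proposition~\ref{p:galois}.

\subsection{Proof of Theorem~\ref{t:split}}

\subsubsection*{Step 1: The subgroup generated by stabilizers}

Let $\Sigma\subset G$ be the set of elements that have a fixed point on $\wt X$. It generates a normal subgroup $I\subset G$. If $gx=g'x$ with $g\in G$ and $g'\in I$, then $g'^{-1}g\in\Sigma$ and so $g\in I$. In other words, $G/I$ acts freely on $\wt X/I$. Therefore $\wt X/I\to X$ is \'etale.

\subsubsection*{Step 2: The torus factor}

Write $T=V/\Lambda$, and let $\rho(g)$ be the linear part of the action of $g$ on $T$. Averaging over $I$ gives a decomposition
\begin{equation}\label{e:V}
V=V^I\oplus V',\qquad
V'=\sum_{g\in I}(\rho(g)-1)V=\sum_{g\in\Sigma}(\rho(g)-1)V'.
\end{equation}
The last equality holds because $\Sigma$ generates $I$ and $ab-1=(a-1)b+(b-1)$. The averaging projector preserves $\Lambda\otimes\Q$. So $V^I$ and $V'$ are the tangent spaces of subtori $T_0$ and $T'$ of $T$.

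The group $I$ acts on $T/T'$ by translations. As it is generated by elements with a fixed point, this action is trivial. In particular, $I$ preserves $T'\subset T$. The addition map
\[
T_0\times T'\longrightarrow T
\]
is $I$-equivariant for the trivial action on $T_0$. It identifies $T_0\times T'$ with the base change of $T\to T/T'$ along the isogeny $T_0\to T/T'$.

\subsubsection*{Step 3: Construction of $Y$ and $P$}

Call an index $i$ \emph{inert} if $F_i$ is smooth and every element of $I$ fixes $i$ and acts as the identity on $F_i$. Call it \emph{active} if $F_i$ is smooth and $i$ is not inert. Put
\[
Y=T_0\times\prod_{i\text{ inert}}F_i,\qquad
S=T'\times\prod_{i\text{ active}}F_i,\qquad
R=\prod_{F_i\text{ singular}}F_i.
\]
Then $Y$ and $S$ are compact K\"ahler manifolds. The group $I$ acts diagonally on $Y\times S\times R$, and trivially on $Y$. Let
\[
q\colon S\times R\longrightarrow P:=(S\times R)/I
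\]
be the quotient map. By Step~2,
\[
Y\times P\cong T_0\times_{T/T'}(\wt X/I).
\]
So $Y\times P$ is a finite \'etale cover of $\wt X/I$, and hence of $X$. It follows that $Y\times P$ is a Calabi--Yau space. Since $Y$ is smooth, so is $P$.

Let $\beta$ be an extendable $2$-form on $P$. We have to show that the extendable form $q^*\beta$ is zero. Irreducible factors have no non-zero reflexive $1$-forms, so
\[
q^*\beta=\tau+\sum_i c_i\sigma_i .
\]
Here $\tau$ is a constant form on $T'$, the sum runs over the symplectic factors of $S\times R$, the $\sigma_i$ are their symplectic forms, and $c_i\in\C$.

\subsubsection*{Step 4: The singular factors}

Let $F_i$ be a symplectic factor of $R$, of dimension $2m$. Restrict $q^*\beta$ to a copy of $F_i$ obtained by fixing smooth points in all other factors. This shows that $c_i\sigma_i$ is extendable on $F_i$. If $c_i\ne0$, then $\sigma_i^m$ is an extendable form of top degree without zeros. By Lemma~\ref{l:smooth} the space $F_i$ is then smooth, contrary to the definition of $R$.

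Thus $q^*\beta$ is the pullback of the form
\[
\gamma=\tau+\sum_{i\text{ active}}c_i\sigma_i\in H^0(S,\Omega_S^2),
\]
where the sum still runs over symplectic factors only.

\subsubsection*{Step 5: Fixed points}

The remaining terms are controlled by the stabilizers.

\begin{clm}\label{cl:kernel}
Let $g\in\Sigma$. Then $g$ has a fixed point $s\in S$ such that the image of $dg_s-1\colon T_sS\to T_sS$ lies in the kernel of $\gamma_s$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{cl:kernel}]
Take a fixed point of $g$ in $\wt X$ and write its torus coordinate as $a+b$ with $a\in T_0$ and $b\in T'$. Since $g(a+b)=a+g(b)$, the point $b$ is fixed. Hence $g$ has a fixed point $(s,u_0)\in S\times R$.

Choose a local embedding $\iota$ of $P$ into $\C^N$ near $q(s,u_0)$, and a holomorphic form $\wt\beta$ with $\iota^*\wt\beta=\beta$. For $u\in R$ near $u_0$, define $q_u(s')=\iota\big(q(s',u)\big)$ on a fixed neighborhood of $s$ in $S$. By Step~4, we have $q_u^*\wt\beta=\gamma$ whenever $u\in R_\sm$. The maps $q_u$ and their derivatives depend continuously on $u$, so also
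\[
q_{u_0}^*\wt\beta=\gamma.
\]
Because $g$ fixes $u_0$, we have $q_{u_0}\circ g=q_{u_0}$ near $s$. So the differential of $q_{u_0}$ at $s$ annihilates the image of $dg_s-1$. This proves the claim.
\end{proof}

At every point of $S$, the kernel of $\gamma$ is the direct sum of the kernels of its components on the individual factors. Apply Claim~\ref{cl:kernel} to vectors tangent to $T'$. We get $(\rho(g)-1)V'\subset\ker\tau$ for all $g\in\Sigma$. By~\eqref{e:V}, this means that $\tau=0$.

Now let $F_i$ be an active symplectic factor. As $\Sigma$ generates $I$, some $g\in\Sigma$ either moves the index $i$, or fixes it and acts non-trivially on $F_i$. Take $s$ as in Claim~\ref{cl:kernel}, and let $V_i\subset T_sS$ be the tangent space of the $i$-th factor.

In the first case, the $V_i$-component of $(dg_s-1)v$ is $-v$ for all $v\in V_i$. In the second case, $dg_s$ preserves $V_i$ and is not the identity there, because an automorphism of finite order is linearizable at a fixed point. In both cases $\ker\gamma_s$ contains a vector with non-zero $V_i$-component. Since $\sigma_i$ is non-degenerate, $c_i=0$.

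We conclude that $q^*\beta=0$, and therefore $\beta=0$. \qed

\section{Proof of main results}

\subsection{An auxiliary result}

The existence part of Theorem~\ref{t:main} follows from a general observation.

\begin{lem}[\'Etale descent of embeddings]\label{l:desc}
Let $p\colon X'\to X$ be a finite \'etale cover of compact complex spaces. If $X'$ is embeddable, then so is $X$.
\end{lem}

\begin{proof}
Let $d$ be the degree of $p$, and embed $X'$ in a compact K\"ahler manifold $M'$. Sending $x$ to $p^{-1}(x)$ defines an injective holomorphic map $X\to\Sym^dM'$. Its image lies in the open set of unordered tuples of distinct points. This open set is smooth, and $(M')^d\to\Sym^dM'$ is \'etale over it. Locally on $X$, the map lifts to $(M')^d$, and each component of the lift is an embedding. So $X\to\Sym^dM'$ is a closed embedding.

By Theorem~\ref{t:var}, the space $\Sym^dM'$ is K\"ahler. Take a projective resolution $M\to\Sym^dM'$ that is an isomorphism over the smooth locus. Then $M$ is a compact K\"ahler manifold containing $X$.
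\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

The implication (\ref{i:emb})$\Rightarrow$(\ref{i:map}) is clear. If~(\ref{i:prod}) holds, then $Y\times P$ embeds in some $Y\times\P^N$, and Lemma~\ref{l:desc} gives~(\ref{i:emb}).

Assume now that $h\colon X\to M$ is a map as in~(\ref{i:map}). Let $Y\times P\to X$ be the cover provided by Theorem~\ref{t:split}. The composition $Y\times P\to M$ is an immersion at some smooth point $(y,z)$. Hence its restriction to $\{y\}\times P$ is generically finite onto its image. This image is Moishezon by Proposition~\ref{p:moi}, so $P$ is Moishezon. Being K\"ahler with rational singularities, $P$ is projective by Theorem~\ref{t:nam}. This proves~(\ref{i:prod}). \qed

\subsection{Proof of Corollary~\ref{c:sing}}

Take an \'etale cover $Y\times P\to X$ with $Y$ smooth and $P$ projective. The preimage of $X_\sg$ is $Y\times P_\sg$. Every component of $X_\sg$ therefore has dimension at least $\dim Y$, and the hypothesis gives $\dim Y\le1$. Then $Y\times P$ is projective, so $X$ is Moishezon and hence projective by Theorem~\ref{t:nam}. The last statement follows because the singular locus of a normal space has codimension at least two. \qed

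\subsection{Proof of Corollary~\ref{c:symp}}

If the symplectic form were extendable, Lemma~\ref{l:smooth} applied to its top power would show that $X$ is smooth. So every extendable $2$-form on $X$ is zero. Now apply Proposition~\ref{p:moi} and Theorem~\ref{t:nam}. \qed

\section{Surfaces and minimal models}\label{s:examples}

\subsection{Proof of Corollary~\ref{c:node}}

By surjectivity of the period map, there is a K3 surface $S$ whose Picard group is generated by a class of square $-2$; see~\cite{Huy16}. By Riemann--Roch, one of the two generators is effective. Every curve on $S$ then has as its class a positive multiple of that generator. So the generator is the class of an irreducible curve $C$, which is smooth and rational by adjunction. No line bundle on $S$ other than $\O_S$ has non-negative square, hence $S$ has algebraic dimension zero.

Contracting $C$ gives a surface $X$ with one ordinary double point. It is K\"ahler by Theorem~\ref{t:fuj}, and it satisfies the assumptions of Corollary~\ref{c:symp}. The image of a map from $X$ to a compact K\"ahler manifold is thus Moishezon. As $X$ has no non-constant meromorphic functions, this image is a point. \qed

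\subsection{Proof of Corollary~\ref{c:mmp}}

Let $S$ be a non-projective K3 surface with a symplectic involution $\iota$. Such surfaces exist, and $\iota$ has eight fixed points~\cite[Ch.~15]{Huy16}. For an elliptic curve $E$, set
\[
X=(S\times E)\big/\langle(\iota,-1)\rangle .
\]
This is a Calabi--Yau threefold that is not Moishezon. Its singularities are terminal, of type $\frac12(1,1,1)$, so $X$ is a minimal model of a K\"ahler resolution $Z\to X$. The invariant holomorphic forms on $S\times E$ are spanned by the constants and the symplectic form of $S$. Hence $\chi(X,\O_X)=2$.

Let $X'$ be any minimal model of $Z$. Two minimal models have the same canonical class after pullback to a common resolution, so $X'$ is a Calabi--Yau space. It is not projective, and $\chi(X',\O_{X'})=2$ because its singularities are rational. A smooth threefold with $c_1=0$ has $\chi(\O)=c_1c_2/24=0$. Therefore $X'$ is singular, and Corollary~\ref{c:sing} shows that it is not embeddable. \qed

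\section{Very general fibres of a family}

\subsection{Proof of Theorem~\ref{t:generic}}

Since $B$ is a ball, we may identify all the groups $H^2(Y_b,\Q)$ with one vector space. For a subspace $H$ of it, let $B_H\subset B$ be the set of points at which $H$ is a sub-Hodge structure. The Hodge decomposition depends real analytically on $b$, so $B_H$ is a real analytic subset. Remove from $B$ the countably many sets $B_H$ that are different from $B$, and let $b$ be a remaining point.

Given $h\colon Y_b\to M$, put $H=h^*H^2(M,\Q)$. This is a sub-Hodge structure at $b$. By the choice of $b$, it is one at every point of $B$, so it defines a subvariation of Hodge structure. Consequently the maps
\[
\overline\nabla_v\colon H^{1,1}(Y_b)\longrightarrow H^{0,2}(Y_b),\qquad v\in T_bB,
\]
induced by the Gauss--Manin connection send $H^{1,1}$ into $H^{0,2}$. Griffiths' formula~\cite[Thm.~10.21]{Voi02} gives $\overline\nabla_v(h^*\kappa)=\alpha_{h^*\kappa}(v)$. Since $h^*\kappa\in H^{1,1}$ and $\alpha_{h^*\kappa}$ is surjective, we obtain
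\[
H^{0,2}(Y_b)=H^{0,2}=h^*H^{0,2}(M).
\]
The theorem follows by conjugation. \qed

\subsection{Proof of Corollary~\ref{c:ell}}

\subsubsection*{Step 1: The family}

Let $\wh W\to W$ be the minimal resolution and $f\colon\wh W\to\P^1$ the elliptic fibration. Then $R^1f_*\O_{\wh W}\cong\O(-d)$ and $\omega_{\wh W}\cong f^*\O(d-2)$, where $d\ge3$ because the Kodaira dimension is one. The smooth points of the fibres of $W$ form a group scheme over $\P^1$, which acts by translations on both $W$ and $\wh W$. Its Lie algebra $\mathfrak a\cong\O(-d)$ is thus a sheaf of vertical vector fields on these surfaces.

We use Kodaira's twisting construction. Cover $\P^1$ by the two standard affine charts, and choose a space $A\subset H^0(\C^*,\mathfrak a)$ of \v Cech cocycles that maps isomorphically onto $H^1(\P^1,\mathfrak a)$. For $\eta\in A$, reglue the parts of $W$ over the two charts by the translation $\exp(\eta)$, and do the same for $\wh W$. This produces a locally trivial family $W_\eta$ with $W_0=W$, together with a simultaneous resolution
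\[
\mu_\eta\colon\wh W_\eta\to W_\eta
\]
and fibrations $f_\eta\colon\wh W_\eta\to\P^1$. For $\eta$ in a small ball $B\subset A$, the surface $\wh W_\eta$ is K\"ahler. So is $W_\eta$, by Theorem~\ref{t:fuj}.

Translations act trivially on vector fields, on $1$-forms and on $H^1(\O)$ of a smooth fibre. Hence $\mathfrak a$ is still a sheaf of vertical vector fields on $\wh W_\eta$, and
\[
R^1f_{\eta*}\O_{\wh W_\eta}\cong\O(-d),\qquad
\omega_{\wh W_\eta}\cong f_\eta^*\O(d-2).
\]
At each $\eta$, the Kodaira--Spencer map is the natural map $H^1(\P^1,\mathfrak a)\to H^1(\wh W_\eta,\sT_{\wh W_\eta})$.

\subsubsection*{Step 2: Surjectivity of $\alpha_\kappa$}

Let $\kappa\in H^{1,1}(\wh W_\eta)$ have positive degree on a fibre. Contraction with $\kappa$ is a morphism of line bundles
\[
\mathfrak a\longrightarrow R^1f_{\eta*}\O_{\wh W_\eta}.
\]
It is non-zero, as one sees on a smooth fibre. Both sides are isomorphic to $\O(-d)$, so it is an isomorphism. The Leray spectral sequence is compatible with cup products, and it identifies $\alpha_\kappa$, up to sign, with the induced map
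\[
H^1(\P^1,\mathfrak a)\longrightarrow H^1\big(\P^1,R^1f_{\eta*}\O_{\wh W_\eta}\big)=H^2(\wh W_\eta,\O_{\wh W_\eta}).
\]
Thus $\alpha_\kappa$ is surjective.

\subsubsection*{Step 3: Conclusion}

Apply Theorem~\ref{t:generic} to the family $\wh W_\eta$ over $B$, and choose $\eta$ outside the exceptional set. Such $\eta$ exist arbitrarily close to $0$. Suppose that $W_\eta$ embeds in a compact K\"ahler manifold $M$, and let $h\colon\wh W_\eta\to M$ be the induced map. The pullback of a K\"ahler class of $M$ has positive degree on a fibre. By Step~2 and Theorem~\ref{t:generic}, every holomorphic $2$-form on $\wh W_\eta$ comes from $M$. It therefore defines an extendable form on $W_\eta$.

Let $x$ be a singular point of $W_\eta$. Choose a section of $\O(d-2)$ that does not vanish at the image of $x$ in $\P^1$. The corresponding $2$-form is extendable and has no zeros on the smooth locus of $W_\eta$ near $x$. This contradicts Lemma~\ref{l:smooth}. \qed

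\end{document}
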